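# Percolation Descriptors of Glassy Materials under Bond Breaking: Polylogarithmic Updates and Exact Cutoff Sweeps

Claude

*Autonomous unpublished manuscript*

## Abstract

The percolation of coordination-specific networks gives a long-range description of structural transitions in glasses. The Nexus-CAT package computes the associated properties for one frame and one set of cutoffs at a time. Fast incremental methods do not apply to these networks, because gaining a neighbor can remove an atom from its coordination class and break its links. We give algorithms that handle both the creation and the breaking of links in a periodic box of $N$ atoms. The percolation dimension, size and gyration radius of every cluster, together with the global percolation properties, are maintained exactly in $O(\log^2N)$ deterministic amortized time per event. Randomization lowers the expected cost to $O(\log N(\log\log N)^2)$, against a lower bound of $\Omega(\log N)$ for periodic graphs. Exact period lattices, which count interpenetrating networks, are also maintained in polylogarithmic time. For all four clustering strategies of Nexus-CAT, the complete dependence of a frame on the cutoff is obtained in $O(N\log N)$ time, which is optimal in the comparison model. A solvable model shows that one frame can percolate in $\Theta(N)$ separate cutoff windows.

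**METHOD SUMMARY**

*Nature of problem:* Deciding in which directions each cluster wraps around a periodic box, and computing cluster statistics, while links appear and disappear.

*Solution method:* Nested subgraphs are maintained so that a single link certifies the period space of a whole cluster. When the events are known in advance, recursive contraction is used instead.

*Restrictions:* The density and the cutoffs are bounded. The results are proved bounds; no implementation or timing is reported.

## 1. Introduction

Compressed glasses transform through the growth and breakdown of networks of differently coordinated units, such as the SiO$_4$, SiO$_5$ and SiO$_6$ polyhedra of vitreous silica [1]. Perradin *et al.* [2] built the Nexus-CAT toolkit on this picture. It identifies clusters with four strategies, tests them for percolation with period vectors [3], and returns their scaling properties. Its reported running time grows as $N^{1.8}$ to $N^{2.2}$. A change of cutoff, or the displacement of one atom, requires a new analysis.

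Better bounds are known in two situations. For a single graph, one traversal gives the dimension of every cluster in linear time [4,5]. When links are only added, the Newman–Ziff algorithm [6], with the displacement vectors of Machta *et al.* [7], follows the whole process in nearly linear time. These ideas remain the basis of recent work [8,9], and cutoff sweeps have also been used to classify crystals [10]. The most complete result of this kind is due to Edelsbrunner and Heiss [11]. Under mild geometric conditions, they compute all period lattices of a growing graph with $n$ nodes and $m$ links in $O((n+m)\log n)$ time.

The networks of interest in glasses do not grow monotonically. An SiO$_4$ unit that gains a fifth oxygen leaves the tetrahedral network, so even an increasing cutoff deletes links. Dynamic connectivity algorithms handle deletions [12–14] and have been used in Monte Carlo simulations [15], but they do not give the directions in which a cluster wraps. Dynamic bipartiteness [16] retains only a parity. For the percolation dimension under deletions in a three-dimensional box, we know of no published bound better than a new traversal per event.

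Here we show that the percolation dimension can be maintained at the asymptotic cost of a spanning forest. Table 1 lists the resulting bounds.

| Task | Best earlier bound known to us | This work |
|---|---|---|
| Update all properties after a link deletion or a one-atom move | $O(N)$ | $O(\log^2N)$ deterministic; $O(\log N(\log\log N)^2)$ expected |
| The same, with exact period lattices | $O(N)$ lattice operations | $O(\log^3N)$ deterministic; $O(\log^2N)$ with small error probability |
| The same, without amortization | $O(N)$ lattice operations | $(\log N)^{O(1)}$ with small failure probability |
| All cutoffs of a frame, coordination or shared strategy | $O(N^2)$ | $O(N\log N)$ deterministic |

*Table 1. Running times. The new bounds in the first two rows are amortized.*

The constructions use several earlier ideas. Postponing insertions that would violate a property is due to Eppstein *et al.* [17], and was applied per component in [18] and per biconnected component in [19]. Our new step is to nest this device along a height function on period spaces and lattices, so that one refused link determines the exact space or lattice. The worst-case variant combines random cycle sampling [20], sums stored on spanning trees [21] and random subproducts [22]. The cutoff sweep adapts Eppstein's offline contraction [23]. An offline analogue for labels in $\mathbb F_2^k$ is known from programming contests [24].

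## 2. Methodology

We first represent a frame as a finite graph and translate changes of the frame into link events. We then describe the cluster algorithm and its outputs. Throughout, arithmetic on coordinates and on integers of $O(\log N)$ bits has unit cost.

### 2.1. Frames and period lattices

A frame contains $N$ nodes at positions $x_i$ in the box spanned by the columns of a matrix $B$. For $n\in\mathbb Z^3$, the image $(i,n)$ lies at $x_i+Bn$.

A *link* $e=(i,j,g)$ joins $(i,n)$ to $(j,n+g)$ for every $n$. Its *shift* is $g$ from $i$ to $j$, and $-g$ in the opposite direction. The shift of a walk is the sum of the shifts along it. Nodes and links form a finite multigraph $G$, whose connected components are the *clusters*. We assume that $G$ has $O(N)$ links at any time and that the shifts are bounded by a constant.

For a connected subgraph $X$, the shifts of closed walks form a subgroup $\Lambda(X)\subseteq\mathbb Z^3$, the *period lattice*. Its real span $V(X)$ is the *period space*, and $d(X)=\dim V(X)$ is the *percolation dimension*. As in [2], a cluster percolates when $d=3$. In that case the index $[\mathbb Z^3:\Lambda]$ is the number of disjoint infinite networks formed by its images [5,11].

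Choose a rooted spanning tree of $X$. The *offset* $n_i$ is the shift of the tree path from the root to $i$. The *residual* of $e=(i,j,g)$ is

$$w_e=n_i+g-n_j. \tag{1}$$

The following facts are standard [4,11].

**Lemma 1.** (a) The residuals generate $\Lambda(X)$. (b) Adding a link $f$ with both ends in $X$ gives the lattice $\Lambda(X)+\mathbb Zw_f$. (c) Joining disjoint connected graphs $X$ and $X'$ by one link gives $\Lambda(X)+\Lambda(X')$.

*Proof.* The offsets cancel along a closed walk, so its shift is a signed sum of residuals. Conversely, $w_e$ is the shift of the walk that follows $e$ and returns through the tree. This proves (a) and (b). For (c), join the two trees by the new link. The offsets in $X'$ change by a common vector, so the old residuals are unchanged, and the new link has residual zero. ∎

Insertions are therefore easy. Deletions are harder, because replacing one tree link can change the residual of every link across the corresponding cut.

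### 2.2. Neighbors search and clustering strategies

Two images are neighbors if their distance does not exceed the cutoff for their species. By *bounded density* we mean that the box is divided into a grid of $O(N)$ cells, each at least as wide as the largest cutoff and each holding $O(1)$ nodes. Every node then has at most $\Delta=O(1)$ neighbors, which are found in constant time.

A clustering strategy is *local* if it is invariant under box translations and satisfies two conditions:

- Linked images are neighbors or have a common neighbor.
- Whether two images are linked is decided in constant time from their species and their two neighbor lists.

The four strategies of Ref. [2] are local. The **distance** strategy tests membership in a list. The **bonding** strategy looks for a bridging species common to both lists. The **coordination** strategy, in each of its modes, also counts entries in the two lists. The **shared** strategy also counts their common entries. At bounded density, the graph of a local strategy satisfies the assumptions of Sec. 2.1.

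**Lemma 2.** For a local strategy at bounded density, creating or removing one neighbor pair changes $O(1)$ links, and these can be listed in $O(1)$ time.

*Proof.* Only the lists of the two nodes of the pair change, so only links ending at one of them can change. Each of the two nodes has at most $\Delta+\Delta^2$ possible partners before the event, and at most as many after it. It suffices to test these. ∎

### 2.3. Cluster identification: The nested-graph algorithm

#### 2.3.1. Labels and heights

The algorithm assigns a *label* $\lambda(X)$ to each cluster. In *space mode* the label is $V(X)$, and in *lattice mode* it is $\Lambda(X)$.

Residuals have entries of size $O(N)$. We can therefore fix $\Gamma=O(N^2)$ that bounds the entries of any sum of residuals of distinct links. All labels below are generated by integer vectors with entries at most $\Gamma$ in absolute value.

Each label has an integer *height*, with a maximum value $h$. In space mode we set $\operatorname{ht}(V)=\dim V$ and $h=3$. In lattice mode, for a lattice $\Lambda$ of rank $d$ and span $V$, we set

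$$\operatorname{ht}(\Lambda)=bd-\lfloor\log_2\iota(\Lambda)\rfloor,\qquad \iota(\Lambda)=[V\cap\mathbb Z^3:\Lambda], \tag{2}$$

where $b=1+\lfloor\log_2(6\Gamma^3)\rfloor$, and $h=3b=O(\log N)$.

**Lemma 3.** Heights lie in $\{0,\dots,h\}$, and only the zero label has height $0$. If $\lambda\subsetneq\lambda'$, then $\operatorname{ht}(\lambda)<\operatorname{ht}(\lambda')$. The sum of two labels and its height can be computed in time $\tau$, where $\tau=O(1)$ in space mode and $\tau=O(\log N)$ in lattice mode.

*Proof.* In space mode the statements on heights are immediate. A space is stored as at most three independent generators, and a basis of a sum is selected by evaluating a bounded number of minors.

In lattice mode, the Smith normal form shows that $\iota(\Lambda)$ is the greatest common divisor of the $d\times d$ minors of any generating matrix. Hence $1\le\iota\le6\Gamma^3$, and $(d-1)b<\operatorname{ht}(\Lambda)\le db$ for $d\ge1$. A larger rank thus gives a larger height. If $\Lambda\subsetneq\Lambda'$ have equal rank, then

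$$\iota(\Lambda)=[\Lambda':\Lambda]\,\iota(\Lambda')\ge2\,\iota(\Lambda'),$$

and the height again increases.

Lattices are stored in Hermite normal form. The product of the pivots divides a nonzero minor of the generators, which bounds all entries in the pivot coordinates. Cramer's rule expresses the other coordinates through these, so all entries are $\Gamma^{O(1)}$. The normal form of a sum and its height require a bounded number of runs of the extended Euclidean algorithm on $O(\log N)$-bit integers. ∎

#### 2.3.2. Operations

Every link $e$ has a *level* $\ell(e)\in\{0,\dots,h\}$. Let $G_k$ consist of all nodes and all links of level at most $k$, so that

$$G_0\subseteq G_1\subseteq\dots\subseteq G_h=G.$$

We keep a spanning forest of each $G_k$, and a stored label for each of its clusters. Initially there are no links and all labels are zero. The algorithm preserves the following invariant for every $k$.

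> **(I$_k$)** Each cluster of $G_k$ has its correct label stored, and this label has height at most $k$.

It uses the following operations.

- **test$(k,f)$**, for a link $f\notin G_k$, returns the label of the cluster of $G_k+f$ that contains $f$. It applies Lemma 1(b) or (c) to the stored labels and changes nothing.
- **add$(k,f)$** computes test$(k,f)$, inserts $f$ into $G_k$, sets $\ell(f)=k$, and stores the computed label on the cluster containing $f$.
- **insert$(f)$** calls add$(h,f)$.
- **delete$(e)$** first removes $e$ from all graphs that contain it. Then, for $k=\ell(e),\dots,h$ in increasing order, it calls repair$(k,X)$ for the one or two clusters $X$ of $G_k$ that contain an end of $e$.
- **repair$(k,X)$** stores the zero label if $k=0$. Otherwise it runs the following loop.
  1. If $X$ has no link of level $k$, copy its label from $G_{k-1}$ and stop.
  2. Take any link $f$ of level $k$ in $X$, and let $\mu=\text{test}(k-1,f)$.
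  3. If $\operatorname{ht}(\mu)\ge k$, store $\mu$ as the label of $X$ and stop.
  4. Otherwise call add$(k-1,f)$ and return to step 1.

**Proposition 4.** Both insert and delete terminate and preserve all the invariants.

*Proof.* An insertion changes only $G_h$. The new label is correct by Lemma 1 and has height at most $h$ by Lemma 3.

Consider a deletion. After $e$ is removed, every cluster of $G_k$ is a subgraph of a former cluster of $G_k$. Its true label therefore still has height at most $k$. Stored labels can be wrong only for $k\ge\ell(e)$, and only on clusters containing an end of $e$.

We show by induction on $k$ that the repairs restore (I$_k$). For $k=0$ the true labels have height $0$, so they are zero. Let $k\ge1$, and assume that the invariants hold below level $k$.

Step 4 adds $f$ to $G_{k-1}$ and changes no other graph. It stores a correct label of height at most $k-1$, so (I$_{k-1}$) remains true. It also lowers the number of level-$k$ links in $X$, so the loop terminates.

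If the loop stops at step 1, then $X$ is itself a cluster of $G_{k-1}$, and the copied label is correct.

If it stops at step 3, then $\mu$ is the label of a connected subgraph of $X$. Thus $\mu\subseteq\lambda(X)$, and

$$k\le\operatorname{ht}(\mu)\le\operatorname{ht}(\lambda(X))\le k. \tag{3}$$

By Lemma 3, $\mu=\lambda(X)$. ∎

Equation (3) is the source of the speedup. One link that cannot be lowered determines the label of $X$, and the other links need not be inspected.

### 2.4. Outputs and statistics

Let $y_i=x_i+Bn_i$ be the unwrapped positions. The *record* of a cluster $C$ consists of its label and of

$$s=|C|,\qquad m=\sum_{i\in C}y_i,\qquad Q=\sum_{i\in C}y_iy_i^{\mathsf T}.$$

Adding a vector $u$ to all offsets acts as

$$(s,m,Q)\mapsto\left(s,\;m+sv,\;Q+vm^{\mathsf T}+mv^{\mathsf T}+svv^{\mathsf T}\right),\qquad v=Bu. \tag{4}$$

Let $P$ be the orthogonal projector onto the orthogonal complement of $BV(C)$. We define the gyration radius by

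$$R_g^2=\operatorname{tr}\left[P\left(\frac Qs-\frac{mm^{\mathsf T}}{s^2}\right)\right]. \tag{5}$$

This is the variance of the points $Py_i$. Two choices of rooted tree give offsets that differ by a common vector plus elements of $\Lambda(C)$. The variance ignores the common vector and $PB$ annihilates $\Lambda(C)$, so Eq. (5) does not depend on the tree.

For $d=0$, Eq. (5) is the usual gyration radius. For $d=1$ or $2$ it is the transverse radius. Setting $P=I$ recovers the formula of Ref. [2], which for such clusters depends on the unwrapping (Sec. 4.2).

The *summary* of a graph concerns the clusters with $s\ge2$. For each $d=0,\dots,3$, it lists their number, their largest size, and the sums of $s$, $s^2$ and $s^2R_g^2$. With $\sum^*$ restricted to $d<3$, it gives the concentration, average cluster size and correlation length:

$$\phi=\frac{\sum s}{N},\qquad \langle S\rangle=\frac{\sum^*s^2}{\sum^*s},\qquad \xi^2=\frac{2\sum^*s^2R_g^2}{\sum^*s^2}. \tag{6}$$

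It also gives the largest size $S_{\rm big}$, the largest non-percolating size $S_{\max}$, the order parameter $P_\infty$, and the percolation indicator whose average is $\Pi$. Summaries of disjoint families of clusters combine in constant time.

## 3. Implementation details

### 3.1. Data structure dependencies

A *forest routine* maintains a spanning forest under insertions and deletions. Each update changes $O(1)$ forest links, all within the clusters that meet the updated link. The routine has amortized cost $U$ if $M$ updates, starting from an empty graph, take $O((N+M)U)$ time. We use three results from the literature.

- Holm, de Lichtenberg and Thorup [12] give a deterministic routine with $U=O(\log^2N)$.
- Huang *et al.* [13] give a randomized routine that never errs, with expected $U=O(\log N(\log\log N)^2)$. The bound holds even if the updates depend on its internal state.
- Meierhans, Probst Gutenberg and Yeh [14] maintain a minimum spanning forest in polylogarithmic worst-case time per update, succeeding with high probability against adaptive updates. With distinct weights, this forest is unique and changes by at most two links per update.

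Loops are not passed to the routine. Parallel links are handled by subdividing each link with an auxiliary node. A link belongs to our forest when both of its halves belong to the forest of the routine.

Each forest is also stored in Euler-tour trees [16], augmented as follows.

**Lemma 5.** The following operations take $O(\log N)$ worst-case time: inserting or removing a forest link; identifying the tree of a node; returning an offset; returning $(s,m,Q)$ for a tree; marking or unmarking a node; and finding a marked node in a given tree.

*Proof.* Represent a tree by a tour that traverses each link once in each direction and contains one token per node. Store this sequence in a balanced binary tree. Inserting or removing a link requires $O(1)$ splits and concatenations [16].

Closed walks in a tree have zero shift. Hence the sum of the shifts preceding the token of $i$ is its offset $n_i$, with the start of the tour as root.

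For the segment below each vertex of the binary tree, store its total shift, its number of marked tokens, and its moments $(s,m,Q)$, with offsets measured from the start of the segment. To concatenate two segments, apply Eq. (4) to the second, with $u$ the total shift of the first, and add the results. This takes constant time. Every operation recomputes or reads $O(\log N)$ stored values. ∎

In the forest of $G_k$, we mark the nodes that have an incident link of level exactly $k$, and keep these links in doubly linked lists. A cluster's label is attached to the root of its binary tree.

### 3.2. Scalability on the fly

**Theorem 1.** Starting from a graph without links, the nested-graph algorithm processes any sequence of $M$ insertions and deletions, not known in advance, in total time

$$O\big(h\,(N+M)(U+\log N)\big).$$

Here $h=3$ for period spaces and $h=O(\log N)$ for period lattices. After every update, the exact record of the cluster of any node is available in $O(\log N)$ time. The summary and each entry of the cluster size distribution are available in $O(1)$ time.

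*Proof.* Correctness follows from Proposition 4 and Lemma 5.

Levels never increase. Between its insertion and its deletion, a link therefore enters each $G_k$ at most once and leaves it at most once. Each of the $h+1$ forest routines receives $O(M)$ updates, which cost $O((N+M)(U+\log N))$ including the Euler-tour operations.

Apart from these updates, one pass through the repair loop costs $O(\log N+\tau)=O(\log N)$. Each pass either lowers a link or ends a repair. There are at most $hM$ lowerings and at most $2(h+1)M$ repairs.

Finally, keep the clusters of $G$ at the leaves of a balanced tree whose internal vertices hold summaries, and keep one counter for each cluster size. An update replaces at most two clusters by at most two others, at cost $O(\log N)$. ∎

The routines of [12] and [13] give the first row of Table 1 and the deterministic bound in its second row.

At bounded density and in a fixed box, the same bounds hold for displacing one atom under any local strategy. We remove its $O(1)$ neighbor pairs, overwrite the position of the now isolated node, and create its new pairs. Lemma 2 turns this into $O(1)$ link events. A rejected Monte Carlo move is undone in the same way.

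**Lower bound.** Pătraşcu and Demaine [25] proved that dynamic connectivity requires $\Omega(\log N)$ amortized time per operation in the cell-probe model with $O(\log N)$-bit cells. This holds even with randomization and on forests. Give all links shift zero. To test whether $i$ and $j$ are connected, insert a loop of shift $(1,0,0)$ at $i$, ask for the dimension of the cluster of $j$, and delete the loop. The lower bound thus applies to the percolation dimension of general periodic graphs. For these, Theorem 1 in space mode is optimal up to a factor $(\log\log N)^2$.

One deletion may lower many links, so Theorem 1 is amortized. Allowing a small probability of error removes this restriction and makes exact lattices cheaper.

**Theorem 2.** Fix $c>0$. The period lattices and all outputs of Theorem 1 can be maintained with one forest routine and $O(\log^2N)$ additional worst-case time per update. Apart from any failure of that routine, the probability of an error during the first $M$ updates is at most $2MN^{-c}$. The updates may depend on earlier outputs.

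*Proof.* Use lattice mode and let $T=\lceil3(h+c\log_2N)\rceil$. When a link $e$ is inserted, fix its orientation and draw independent fair bits $r_e^1,\dots,r_e^T$. These bits are hidden from the forest routine. For a cluster $C$, Eq. (1) gives

$$\sigma^t(C):=\sum_{e\in C}r_e^tw_e=\sum_{i\in C}\left(\alpha_i^t+\delta_i^t\,n_i\right), \tag{7}$$

where

$$\alpha_i^t=\sum_{e\text{ leaving }i}r_e^tg_e,\qquad \delta_i^t=\sum_{e\text{ leaving }i}r_e^t-\sum_{e\text{ entering }i}r_e^t .$$

An update changes $\alpha^t$ and $\delta^t$ at no more than two nodes. Translating a tour segment by $u$ adds $(\sum_i\delta_i^t)u$ to its part of Eq. (7). The method of Lemma 5 therefore maintains all $T$ sums in $O(T\log N)$ time.

After an update, we label each of the at most two affected clusters by the lattice generated by $\sigma^1,\dots,\sigma^T$. By Lemma 3, this also takes $O(T\log N)=O(\log^2N)$ time.

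To bound the error, fix a graph and a forest that are independent of the bits. Let $\Lambda_t\subseteq\Lambda(C)$ be generated by the first $t$ sums. If $\Lambda_{t-1}\ne\Lambda(C)$, some residual $w_e$ lies outside $\Lambda_{t-1}$, by Lemma 1(a). Given all other bits of round $t$, the two possible values of $\sigma^t$ differ by $w_e$. At most one of them lies in $\Lambda_{t-1}$. The height therefore increases with conditional probability at least $1/2$.

Set $Y_t=2^{h-\operatorname{ht}(\Lambda_t)}$ if $\Lambda_t\neq\Lambda(C)$, and $Y_t=0$ otherwise. Then $\mathbb E Y_t\le\frac34\mathbb E Y_{t-1}$. Since $(3/4)^3<1/2$,

$$\Pr[\Lambda_T\ne\Lambda(C)]\le\mathbb EY_T\le2^h(3/4)^T\le N^{-c}.$$

For adaptive updates, compare with an ideal run that always reports the true lattices in Hermite normal form. Its graphs and forests are independent of the bits, and the two runs agree until the first error. A union bound over at most $2M$ computed labels finishes the proof. ∎

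The routines of [12] and [14] now give the remaining update bounds in Table 1.

### 3.3. Scalability in post-processing

When all events are known in advance, no dynamic forest is needed. Consider $K$ graphs on the same nodes, called *snapshots*. They are described by $M$ links, each present during an interval of snapshots called its *lifetime*. A link that reappears is counted again.

**Theorem 3.** The summaries of all $K$ snapshots, and the records of all their clusters with intervals of validity, can be computed deterministically in time

$$O\big(\tau\,(N+K+M\log 2K)\big).$$

*Proof.* A *block* is a connected subgraph with a rooted spanning tree, represented only by its record. A link not yet absorbed into a block stores the blocks of its two ends and the vector $w_e$ of Eq. (1), computed with the offsets of those blocks. Initially the blocks are the nodes and $w_e=g_e$.

To absorb a set $E$ of links, run a breadth-first search on the graph formed by the blocks and $E$. Assign a vector $u_a$ to each block $a$, equal to zero at the search roots, so that $w_e+u_a-u_{a'}=0$ on each search-tree link from $a$ to $a'$. Then:

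- translate each record by Eq. (4);
- replace every stored $w_e$, for $e$ from $a$ to $a'$, by $w_e+u_a-u_{a'}$;
- in each connected component, add the records, and add the residuals of its links in $E$ to the label.

By Lemma 1, this gives the correct records of the merged blocks. It takes $O(\tau)$ time per block and stored link.

We now recurse on intervals $J$ of snapshots. A call receives blocks, links, and a summary of the clusters already completed. It performs three steps.

1. Discard the links whose lifetime misses $J$, and absorb those whose lifetime contains $J$. Call the remaining links *pending*.
2. A block incident to no pending link is a cluster in every snapshot of $J$. Output its record with $J$, include it in the summary, and remove it.
3. If $J$ is a single snapshot, no link is pending, so output the summary. Otherwise halve $J$ and pass a copy of the remaining data to each half.

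By induction on the depth, every snapshot in $J$ consists exactly of the completed clusters and of the current blocks joined by the pending links present in that snapshot. This proves correctness.

The first call costs $O(\tau(N+M))$. If a call has $p$ pending links, each child receives at most $2p$ blocks and costs $O(\tau(1+p))$. A link is pending in $J$ only if $J$ contains an endpoint of its lifetime. It is therefore pending in at most two calls at each depth. There are $2K-1$ calls and $O(\log2K)$ depths, which gives the bound. ∎

**Corollary (all cutoffs).** Consider a frame of bounded density and a local strategy. Let one cutoff, or a factor multiplying all cutoffs, vary over a bounded range. Then all properties in the summary can be computed as exact step functions of this parameter in $O(N\log N)$ time. Including the period lattices takes $O(N\log^2N)$ time.

*Proof.* There are $O(N)$ neighbor pairs at the largest value of the parameter. Sort them by the value at which they appear, and take a snapshot after each group of equal values. Lemma 2 gives $O(N)$ lifetimes. Discard those containing no snapshot, and apply Theorem 3 with $K,M=O(N)$. ∎

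### 3.4. Validation

The following example, worked by hand, exercises both exits of the repair loop. Take one node with four loops, in space mode, with shifts

$$e_1=(1,0,0),\quad e_2=(0,1,0),\quad e_3=(1,1,0),\quad e_4=(0,0,1).$$

All four are inserted at level 3, and $d=3$.

Delete $e_4$. The repair at level 3 lowers $e_1$, $e_2$ and $e_3$, because the tests return heights 1, 2 and 2. Step 1 then copies the $xy$ plane from $G_2$.

Next delete $e_1$. The repair at level 2 lowers $e_2$. The test of $e_3$ returns height 2, so step 3 certifies the $xy$ plane. Level 3 copies this label. Both deletions give $d=2$, as they should.

## 4. Case studies

We consider three exactly solvable examples. The first shows that sampling cutoffs cannot replace the exact sweep. The other two illustrate the transverse radius and the period lattice.

### 4.1. Bonded network: re-entrant percolation

Let $L$ be a multiple of 4. Place atoms $\mathcal A$ at the points $2(x,y,z)$, with $x,y,z\in\{0,\dots,L-1\}$, in a cubic box of side $2L$. Put a bridging atom $\mathcal B$ midway between each adjacent pair.

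Give each site $i$ two more $\mathcal B$ atoms, on opposite sides along the direction $(1,1,1)$, at distances $a_i\le b_i$ in $[1.1,1.4]$. The frame has $N=6L^3$ atoms and bounded density.

An extra atom is displaced from its site by $\pm(t,t,t)$ with $0<t<1$. Its squared distance to any other $\mathcal A$ atom is at least $(2-t)^2+2t^2\ge8/3$. A bridging atom is at distance 1 from two $\mathcal A$ atoms and at least $\sqrt5$ from the others.

For an $\mathcal A$–$\mathcal B$ cutoff $r\in[1.2,1.3]$, site $i$ therefore has coordination 7 exactly when $a_i\le r<b_i$. We then call it *active*. The $\mathcal{AB}_7$–$\mathcal{AB}_7$ network is the nearest-neighbor graph of the active sites.

Make the following sites permanently active, with $(a_i,b_i)=(1.1,1.4)$:

- the plane $z=0$;
- the columns with $x\equiv0\pmod4$, $y$ even and $1\le z\le L-2$;
- the columns with $x\equiv2\pmod4$, $y$ even and $2\le z\le L-1$.

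The sites with $x$ odd, $y$ even and $2\le z\le L-2$ are *gates*. There are $q=L^2(L-3)/4$ of them. Assign them nonempty, pairwise separated windows $[a_i,b_i)\subset(1.2,1.3)$. All other sites have $a_i=b_i=1.4$ and are never active.

When no gate is active, the network is a plane with dangling columns, so $d=2$. An active gate joins a column attached to the plane at $z=0$ to a column attached to its image at $z=L$. This closes a walk whose shift has third component 1, so $d=3$.

The frame thus percolates in exactly $q\sim N/24$ separate windows. Any sample of fewer than $q$ cutoffs misses at least one of them.

The windows can be assigned to the gates in any of $q!$ ways. A sweep that lists the transitions in increasing order, each with the responsible site, identifies this permutation. It needs at least $\log_2q!=\Omega(N\log N)$ comparisons in the worst case. The $O(N\log N)$ sweep of Sec. 3.3 produces such a list, and is therefore optimal in the comparison model.

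### 4.2. Partially wrapping clusters

In a cubic box of side 10, put four atoms on a line parallel to the $x$ axis, at $x=0,2,4,7$. Use the distance strategy with cutoff 3.5. The atoms form a ring with $d=1$, which counts as finite under the convention of Ref. [2].

Unwrapping the ring as $(0,2,4,7)$ gives an unprojected squared radius of $107/16$. Unwrapping it as $(2,4,7,10)$ gives $147/16$. The unprojected radius, and hence $\xi$, depends on the traversal. Equation (5) gives zero in both cases, which is the transverse width of a straight line.

### 4.3. Interpenetrating networks

Consider one node with loops of shifts $(1,1,0)$, $(1,0,1)$, $(0,1,1)$ and $(1,0,0)$. They generate $\mathbb Z^3$, so the images form one connected network.

After the last loop is deleted, the remaining shifts have determinant $-2$. The dimension is still 3, but the images now form two disjoint networks. A test based on the dimension cannot see this change, whereas lattice mode reports it at the deletion.

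## 5. Conclusion

We have shown that the percolation properties of a periodic network can be updated in polylogarithmic time when links break as well as when they form. This extends the fast methods known for growing graphs to the coordination-filtered networks used to describe glasses. The percolation dimension costs asymptotically no more than a spanning forest, and exact period lattices cost at most one further logarithmic factor. For every local strategy, the full dependence of a frame on its cutoff is obtained in the time needed to sort its neighbor distances.

The gains apply to cutoff sweeps and to local moves. A molecular dynamics step that displaces every atom still takes linear time to read. The bounds are asymptotic, and their constants remain to be measured in an implementation. Two theoretical questions also remain: whether exact lattices can be maintained deterministically in $O(\log^2N)$ amortized time, and whether the worst-case guarantee of Theorem 2 can be made deterministic.

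## Data availability

No data or code were generated for this work.
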